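\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\DB}{\underline{\Omega}}
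\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Negative $K$-Theory of Rational Singularities of Log Canonical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-projective complex variety of dimension $n\ge 3$ with rational singularities of log canonical type. We show that $K_{-n+2}(X)$ is finitely generated, of rank $\dim\gr^W_2H^n(X,\Q)$. Burke, Popa and Shen proved the rank formula for projective varieties with isolated singularities of klt type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

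The negative $K$-groups of a complex variety $X$ of dimension $n$ are zero when $X$ is smooth, and in general they vanish below degree $-n$. Burke, Popa and Shen \cite{BPS} have conjectured that for mild singularities the lowest of these groups can be read off from the mixed Hodge structure on the cohomology of $X$. For rational singularities and $n\ge3$ their prediction, the case $m=0$ of \cite[Conjectures C and E]{BPS}, is
\[
K_{-n}(X)_\Q=K_{-n+1}(X)_\Q=0
\qquad\text{and}\qquad
K_{-n+2}(X)_\Q\simeq \gr^W_2H^n(X,\Q),
\]
and likewise for homotopy $K$-theory $KH$. They prove the vanishing when $X$ is projective. Their main result \cite[Theorems D(ii) and F(ii)]{BPS} is the formula for $K_{-n+2}$ when $X$ is projective with isolated singularities of klt type.

We extend this formula past the klt range. We also drop projectivity, allow any singular locus, and obtain finite generation over $\ZZ$. Throughout, varieties are irreducible and quasi-projective over $\C$. A normal variety $X$ is \emph{of lc type} if $(X,\Delta)$ is log canonical for some effective $\Q$-divisor $\Delta$.

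\begin{introtheorem}\label{thm:A}
Let $X$ be a variety of lc type and of dimension $n\ge 3$, with rational singularities. Then $K_{-n+2}(X)\simeq KH_{-n+2}(X)$ is a finitely generated abelian group, and
\[
K_{-n+2}(X)_\Q\simeq \gr_2^WH^n(X,\Q).
\]
If $X$ also satisfies condition $D_1$, for instance if it is pre-$1$-rational, then $K_{-n+2}(X)$ is finite.
\end{introtheorem}

Every variety of klt type is of lc type and has rational singularities. So do cones over Enriques surfaces and their products, which are not of klt type. Rationality cannot be omitted; see Example \ref{ex:cusp}.

\smallskip
\noindent{\bf Cdh-motivic cohomology.}
As in \cite{BPS}, the difficulty lies in a single group of weight two. The next result extends the rational vanishing in \cite[Theorem I]{BPS}.

\begin{introtheorem}\label{thm:B}
Under the hypotheses of Theorem \ref{thm:A}, the group $H^{n+2}_{\cdh}(X,\ZZ(2))$ is finite.
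\end{introtheorem}

This group can be nonzero, as shown in \cite{BPS} for Kummer threefolds.

\smallskip
\noindent{\bf Arbitrary rational singularities.}
Without the lc hypothesis we obtain the conjectured formula up to a divisible summand.

\begin{introtheorem}\label{thm:C}
Let $X$ be a variety of dimension $n\ge2$ with rational singularities. Then $K_{-i}(X)\simeq KH_{-i}(X)$ for $i\ge n-2$, and:

\noindent (i) $K_{-n}(X)$ and $K_{-n+1}(X)$ are finite.

\noindent (ii) If $n\ge3$, then $K_{-n+2}(X)$ is the direct sum of a divisible group and a finitely generated group of rank $\dim\gr^W_2H^n(X,\Q)$.

\noindent (iii) If $n=3$ and Bloch's conjecture holds for surfaces with $p_g=0$, the divisible summand is zero.
\end{introtheorem}

Theorems \ref{thm:A} and \ref{thm:C} settle the case $m=0$ of \cite[Conjectures C and E]{BPS} for all varieties of lc type. Part (iii) is in \cite[Theorem A]{BPS} for isolated singularities. A proof of Bloch's conjecture has been announced in \cite{OAI}; granting it, the predicted formulas hold for every threefold with rational singularities. No other result here depends on \cite{OAI}. For $n\ge4$ we have not been able to remove the lc hypothesis. What remains is an instance of the generalized Bloch conjecture; see Remark \ref{rmk:left}.

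\smallskip
\noindent{\bf Overview.}
The proof of Theorem \ref{thm:B} has three steps.

\noindent (1) Hodge theory reduces the statement to the vanishing of $H^{n-2}_{\cdh}(X,\cA)$, where $\cA$ is a birationally invariant sheaf whose value on a surface is the Albanese kernel.

\noindent (2) This group is generated by the Albanese kernels of the surface strata of a dlt model. Using Koll\'ar's $\PP^1$-links on an index one cover, we bound the contribution of each lc center by the coinvariants of a birational automorphism $\phi$ of a surface. This disposes of the centers of positive dimension.

\noindent (3) Over a point the surface may be a K3 surface, and step (2) gives no control on the order of $\phi$. An equivariant Euler characteristic computation yields an alternative. Either $\phi$ can be chosen of finite order, and theorems of Voisin and Huybrechts apply, or the contribution is killed by a sign coming from an lc center of a partial resolution.

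\smallskip
\noindent{\bf Earlier work.}
Step (1) refines the argument of \cite{BPS}, where the birational invariance of Abel--Jacobi kernels is already used. For $X$ of klt type, the vanishing required in (1) follows from Burke's theorem on RC-invariant functors \cite[Theorem G]{Bu1}, which builds on \cite{dFKX}. That method rests on the rational chain connectedness of the fibers of a resolution, which fails for lc singularities. The geometric input for Theorem \ref{thm:C}(iii) is essentially that of \cite[Proposition 10.7]{Bu2}. Step (2) uses the theory of sources and the residue computation of \cite{Ko2}, and step (3) uses an argument from \cite{KX}. Bloch's conjecture for (anti-)symplectic automorphisms of K3 surfaces of infinite order is studied in \cite{CL}; step (3) lets us avoid infinite order altogether.

\section{Preliminaries}

Closed subsets carry their reduced structure.

\subsection{Mixed Hodge theory}\label{scn:hodge}
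For a quasi-projective scheme $U$ we write
\[
\sH^i(U)=\gr_F^0H^i(U,\C),\qquad \sH^i_c(U)=\gr_F^0H^i_c(U,\C).
\]
Deligne's splitting grades these spaces by weight, compatibly with pullbacks, exact sequences and cup products. A subscript $w$ denotes the part of weight $w$. The number
\[
e(U)=\sum_i(-1)^i\dim \sH^i_c(U)_2
\]
is additive for decompositions into locally closed subsets. If $B\subset A$ are projective and Du Bois, the inclusion of sheaves $j_!\C_{A\setminus B}\subset\cI_B$ induces an isomorphism
\begin{equation}\label{eq:DB}
\sH^i_c(A\setminus B)\simeq H^i(A,\cI_B).
\end{equation}
If $A$ is projective with rational singularities, then $\sH^i(A)=H^i(A,\cO_A)$ has weight $i$, by comparison with a resolution.

An $n$-dimensional variety $X$ satisfies \emph{condition $D_m$} of \cite{PP} if the duality maps of Du Bois complexes $\DB^p_X\to R\mathcal{H}om(\DB_X^{n-p},\omega_X^\bullet[-n])$ are isomorphisms for $p\le m$. Condition $D_0$ says that $\DB_X^0\simeq Rf_*\cO_Y$ for a resolution $f\colon Y\to X$, so it holds for rational singularities. Part (i) below is proved in \cite[\S1]{BPS} for projective $X$, and for part (iii) see also \cite{Bu2}.

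\begin{proposition}\label{prop:hodge}
Let $X$ be a variety of dimension $n$ satisfying $D_m$, with $m\ge0$.

\noindent (i) The Hodge types $(a,b)$ of $W_{k-1}H^k(X,\Q)$ satisfy $a,b\ge m+1+\max\{0,k-n\}$.

\noindent (ii) If $V\to X$ is proper and surjective, then $\sH^i_c(X)\to\sH^i_c(V)$ is injective.

\noindent (iii) If $f\colon Y\to X$ is projective and birational, and $Y$ has rational singularities, then $\sH^i(f^{-1}(x))=0$ for all $i>0$ and $x\in X$.
\end{proposition}

\begin{proof}
Consider the triangle of mixed Hodge modules $\cK\to\Q_X^H[n]\to \mathrm{IC}_X^H\xrightarrow{+1}$. By \cite{PP}, $\cK$ lies in degrees $\le0$, and $D_m$ means that $\gr^F_p\DR(\cK)=0$ for $p\ge -m$. So the cohomology modules of the dual $\mathbb{D}\cK$ lie in degrees $\ge0$ and have $F_m=0$, in the indexing of right $\mathcal D$-modules.

Let $j\colon X\to\overline X$ be a projective compactification whose boundary supports a Cartier divisor. The functors $j_!$ and $j_*$ are exact and preserve the condition $F_m=0$ \cite[\S3]{Pa}. If $F_mM=0$, then $\gr^F_a\DR(M)$ is zero for $a\le m$, and in general lies in degrees $\ge m+1-a$. Now $H^t(X,\cK)$ is dual to $H^{-t}(\overline X,j_!\mathbb{D}\cK)$, and $H^t_c(X,\cK)$ is dual to $H^{-t}(\overline X,j_*\mathbb{D}\cK)$. Hence
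\[
\gr_F^aH^t(X,\cK)=0\ \text{ for } a\le m+\max\{0,t\},\qquad \gr^0_FH^t_c(X,\cK)=0.
\]

Since $IH^k(X)$ has weights $\ge k$, the space $W_{k-1}H^k(X)$ lies in the image of $H^{k-n}(X,\cK)$. With Hodge symmetry this gives (i).

The second vanishing gives $\sH_c^i(X)=\gr_F^0IH^i_c(X)$. By the decomposition theorem, this injects into $\sH^i_c(\widetilde X)$ for a resolution $\widetilde X$. Choose a smooth alteration $V'\to\widetilde X$ such that $V'\to X$ factors through $V$. Then $H^i_c(\widetilde X)\to H^i_c(V')$ is injective by Poincar\'e duality, and (ii) follows.

For (iii), work in the analytic topology. The surjection $(R^if_*\C)_x\to\sH^i(f^{-1}(x))$ factors through $(R^if_*\cO_Y)_x=(\cH^i\DB_X^0)_x$. By functoriality of the Du Bois complex it then factors through $\cH^i\DB^0_{\{x\}}=0$.
\end{proof}

\subsection{Birational sheaves and Albanese kernels}\label{scn:bir}
A \emph{birational sheaf} is an additive contravariant functor $\cG$ from the birational Chow motives of \cite{KS} to $\Q$-vector spaces. Thus for smooth projective $V$ and $W$, cycles in $\CH_{\dim V}(V\times W)_\Q$ induce maps $\cG(W)\to\cG(V)$, and those that do not dominate $V$ induce zero. Such a functor extends to a homotopy invariant Nisnevich sheaf with transfers, whose value on a smooth variety depends only on the function field. It has no higher cdh cohomology on smooth varieties (\cite{KS}, \cite[Proposition 13.27]{MVW}). For any variety $V$ we write $\cG(V)$ for the value on a smooth model.

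We use two examples: the constant sheaf $\Q$, and the Abel--Jacobi kernel
\[
\cA(V)=\ker\big(\CH^2(V)_{\mathrm{alg}}\to J^3(V)\big)\otimes\Q .
\]
The latter is birational because a correspondence supported over a divisor of $V$ acts through the Abel--Jacobi kernel in codimension one, which is zero. It vanishes in dimension $\le1$, and on a surface it is the Albanese kernel. It vanishes on surfaces with $p_g=0$ that are not of general type \cite{BKL}, in particular on uniruled surfaces.

For $B\subset A$ closed, let $H^p(A,B;\cA)$ denote relative cdh cohomology. It has the following properties.
\begin{enumerate}
\item[(B1)] It is unchanged by pullback along a proper morphism which is an isomorphism over $A\setminus B$.
\item[(B2)] It vanishes for $p>\dim(A\setminus B)-2$.
\item[(B3)] If a finite group $\Gamma$ acts on $(A,B)$, then $H^p(A/\Gamma,B/\Gamma;\cA)=H^p(A,B;\cA)^\Gamma$.
\end{enumerate}
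Property (B1) is cdh descent. For (B2), note that $H^p(A,\cA)$ is the cohomology of $\cA(A_\bullet)$ for a hyperresolution with $\dim A_p\le\dim A-p$, and that by (B1) we may assume $\dim B<\dim A=\dim(A\setminus B)$. Property (B3) holds for every birational sheaf, since the rational Voevodsky motive of $A/\Gamma$ is the $\Gamma$-invariant summand of that of $A$.

Let $A'\to A$ be a projective birational morphism of normal $d$-folds, with exceptional locus $P$. The image of $P$ has dimension $\le d-2$, so we get an exact sequence
\begin{equation}\label{eq:blowup}
H^{d-3}(A,\cA)\to H^{d-3}(A',\cA)\to H^{d-3}(P,\cA)\to H^{d-2}(A,\cA)\to H^{d-2}(A',\cA)\to0,
\end{equation}
whose first map is injective if $d=3$. The middle term is zero if the morphism is small.

The next lemma is a special case of \cite[Theorem G]{Bu1}, and has a short direct proof.

\begin{lemma}\label{lem:klt}
If $V$ is of klt type and of dimension $d\ge3$, then $H^{d-2}(V,\cA)=0$. If $d=3$, then also $H^0(V,\cA)=\cA(V)$.
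\end{lemma}

\begin{proof}
Let $(V,\Delta)$ be klt, and take a log resolution with reduced exceptional divisor $E$. By \cite[Theorem 1.8]{Bi}, a $(K+\widetilde\Delta+E)$-MMP with scaling over $V$ ends with a small modification of $V$. By \eqref{eq:blowup} it suffices to show that $H^{d-3}(P,\cA)=0$ for each divisor $P$ at the step where it is contracted. Such a $P$ is uniruled. It is of klt type, being a coefficient one component of a dlt boundary. If $d=3$, then $H^0(P,\cA)=\cA(P)=0$. If $d>3$, use induction on $d$.
\end{proof}

We need the following known cases of Bloch's conjecture for automorphisms.

\begin{lemma}\label{lem:bloch}
Let $\phi$ be a birational automorphism of a smooth projective surface $S$, and let $\Omega\ne0$ be a rational $2$-form with $\phi^*\Omega=\zeta\Omega$, $\zeta\in\C$. Let $\epsilon=\pm1$ with $\epsilon\ne\zeta$. Then $1-\epsilon\phi^*$ is bijective on $\cA(S)$ in each of the following cases.

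\noindent (i) There is a fibration $q\colon S\to C$ with $q\circ\phi=q$, whose generic fiber is a curve of genus one on which $\Omega$ has no poles.

\noindent (ii) $S$ is a K3 or abelian surface, $\Omega$ is regular, and $\phi$ has finite order.
\end{lemma}

\begin{proof}
(i) We argue as in \cite{BKL}. Let $S_\eta$ be the generic fiber and $J$ its Jacobian. Divisors on $S_\eta\times_\eta S_\eta$ act on $\cA(S)$ through their closures in $S\times S$. Cycles that fail to dominate one of the two factors act by zero. So the action factors through the quotient of $\Pic(S_\eta\times_\eta S_\eta)$ by the pullbacks from the factors, which is $\mathrm{End}(J)$. The map $\phi$ induces an automorphism of $J$ with differential $\zeta$, and this is killed by the minimal polynomial $P$ of $\zeta$. Thus $P(\phi^*)=0$ on $\cA(S)$, while $P(\epsilon)\ne0$.

(ii) Since $\phi$ has finite order, it suffices to prove injectivity. Suppose $\zeta=1$, so that $\epsilon=-1$. Then $\phi^*$ is the identity on $\cA(S)$. For K3 surfaces this is the theorem of Voisin and Huybrechts \cite{Vo,Hu}. For abelian surfaces, $\phi^*-1$ is homologically trivial on the transcendental motive \cite{KMP}, hence nilpotent \cite{Ki}, hence zero on $\cA(S)$.

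Suppose $\zeta\ne1$. Put $\psi=\phi$ if $\epsilon=1$, and $\psi=\phi^2$ if $\epsilon=-1$. Then $\psi^*\Omega\ne\Omega$, so a resolution of $S/\langle\psi\rangle$ has $p_g=0$ and Kodaira dimension $\le0$. The kernel of $1-\epsilon\phi^*$ lies in $\cA(S)^\psi=\cA(S/\langle\psi\rangle)=0$.
\end{proof}

\subsection{Log canonical pairs and the MMP}\label{scn:mmp}
We follow the terminology of \cite{KM,Ko1}. For an lc center $Z$ of an lc pair, let $\partial Z$ be the union of the lc centers properly contained in $Z$, and put $Z^\circ=Z\setminus\partial Z$. We use the following facts.
\begin{enumerate}
\item[(M1)] Unions of lc centers are Du Bois \cite{KK}. The scheme-theoretic intersection of two such unions is reduced, and is again a union of lc centers \cite{Am}. Each $Z^\circ$ has rational singularities \cite[Theorem 7.2]{FG}.
\item[(M2)] Each component of the non-rational locus of an lc pair is an lc center \cite[Theorem 1.2]{AH}. Consequently, if $(X,\Delta)$ is lc, $\Delta$ is $\Q$-Cartier and $X\setminus\Supp\Delta$ has rational singularities, then so does $X$. Indeed, no lc center of $(X,0)$ lies in $\Supp\Delta$.
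\item[(M3)] An lc pair has a $\Q$-factorial dlt modification $g\colon(Y,\Delta_Y)\to (X,\Delta)$, which can be chosen to extract any given lc place \cite[\S1.4]{Ko1}. For every $\Q$-divisor $0\le P\le\Delta_Y$, the pair $(Y,\Delta_Y-P)$ has a log canonical model over $X$ (\cite[Theorem 1.1]{Bi}, \cite[Theorem 1.6]{HX}). This model is $\Proj_X\bigoplus g_*\cO_Y(-mP)$, with $m$ sufficiently divisible.
\end{enumerate}

\begin{lemma}\label{lem:small}
If $X$ is of lc type with rational singularities, there is a small projective morphism $X^c\to X$ such that $(X^c,0)$ is lc and $X^c$ has rational singularities.
\end{lemma}

\begin{proof}
Let $(X,\Delta)$ be lc. Applying (M3) to the strict transform of $\Delta$ shows that $\bigoplus\cO_X(-m\Delta)$ is finitely generated. By \cite[Lemma 6.2]{KM}, its $\Proj$ is a small modification $X^c$ on which $-\Delta^c$ is $\Q$-Cartier and relatively ample. The pair $(X^c,\Delta^c)$ is lc, and every contracted curve lies in $\Supp\Delta^c$. Now apply (M2).
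\end{proof}

Let $(X,\Delta)$ be lc with $\Delta$ reduced, possibly zero. A \emph{crepant model} will mean a projective birational morphism $p\colon (X_1,\Delta_1)\to(X,\Delta)$ of normal pairs with $K_{X_1}+\Delta_1=p^*(K_X+\Delta)$, where $\Delta_1$ is the strict transform of $\Delta$ plus the reduced exceptional divisor.

\begin{lemma}\label{lem:extract}
(i) For each lc center $Z$ there is a crepant model, isomorphic to $X$ over $X\setminus Z$, on which the preimage of $Z$ is a $\Q$-Cartier component of the boundary.

\noindent (ii) There is a $\Q$-factorial dlt crepant model on which the preimage of every lc center of $(X,\Delta)$ is a union of components of the boundary.
\end{lemma}

\begin{proof}
(i) In (M3) take $P$ to be a component of $\Delta_Y$ with $g(P)=Z$. Let $p\colon X_1\to X$ be the log canonical model, and $P_1$ the pushforward of $P$. The map $Y\dashrightarrow X_1$ extracts no divisor, so $X_1$ is a crepant model, and $-P_1$ is $p$-ample. We have $P_1\ne0$, since $p_*\cO(-mP_1)=g_*\cO(-mP)\ne\cO_X$. The fibers of $p$ are connected and all contracted curves lie in $P_1$. Hence $p^{-1}(Z)=P_1$, and $p$ is an isomorphism elsewhere.

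(ii) List the lc centers $Z_1,Z_2,\dots$ by increasing dimension, and apply (i) to their strict transforms in turn. The first $i-1$ modifications are isomorphisms near $Z_i^\circ$. After them, the preimage of $Z_i$ is therefore the union of its strict transform and the preimage of $\partial Z_i$. By induction, after the $i$th step this preimage is the support of an effective $\Q$-Cartier divisor inside the boundary. That property persists on all higher crepant models. Finish with a dlt modification.
\end{proof}

The \emph{strata} of a dlt pair $(Y,E)$ with $E$ reduced are $Y$ and the connected components of the intersections of components of $E$. We put $\partial Y=E$. Each stratum $V$ is normal and carries a dlt boundary $\Delta_V$ with $\lfloor\Delta_V\rfloor=\partial V$ and $K_V+\Delta_V\sim_\Q(K_Y+E)|_V$ \cite[\S4.2]{Ko1}. In particular $V$ is of klt type. If $K_Y+E\sim0$, then $\Delta_V=\partial V$ and $K_V+\partial V\sim0$.

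Let $g\colon Y\to X$ be projective with connected fibers and $K_Y+E\sim_{\Q,g}0$. If $Z$ is the image of a stratum, the minimal strata with image $Z$ are its \emph{sources}. A \emph{link} between sources $V_0$ and $V_1$ is a stratum $T$ with image $Z$ such that:
\begin{itemize}
\item $V_0$ and $V_1$ are the only strata in $\partial T$ with image $Z$;
\item $T$ is birational over $Z$ to $V_0\times\PP^1$, with $V_0$ and $V_1$ corresponding to the sections $0$ and $\infty$.
\end{itemize}
A link defines a birational map $V_0\dashrightarrow V_1$ over $Z$. Koll\'ar's theorem, applied over the local ring of $X$ at the generic point of $Z$, reads as follows.

\begin{theorem}[{\cite{Ko2}, \cite[Theorem 4.40]{Ko1}}]\label{thm:link}
Any two sources of $Z$ are joined by a chain of links. In particular they have the same dimension.
\end{theorem}

\section{General results on cdh cohomology}

Let $X$ be a variety of dimension $n$. Fix a semisimplicial hyperresolution $X_\bullet\to X$ with $\dim X_p\le n-p$, together with compatible smooth projective compactifications $\overline X_p$ with simple normal crossing boundaries $\Sigma_p$ \cite{GNPP}. There are descent spectral sequences
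\begin{equation}\label{eq:descent}
E_1^{p,q}=H^q(X_p,\ZZ(j))\Rightarrow H^{p+q}_{\cdh}(X,\ZZ(j)),
\end{equation}
with $E_1^{p,q}=0$ if $q>2j$ or $q>j+\dim X_p$; see \cite[\S4]{BPS}.

Let $\Sigma_p^{[r]}$ be the disjoint union of the $r$-fold intersections of components of $\Sigma_p$, with $\Sigma_p^{[0]}=\overline X_p$. By \cite[\S8.1]{De}, $\gr^W_wH^{p+w}(X,\Q)$ is the $p$th cohomology group of a complex whose $p$th term is
\begin{equation}\label{eq:weight}
\bigoplus_{r\ge0}H^{w-2r}\big(\Sigma^{[r]}_{p+r},\Q\big)(-r),
\end{equation}
and whose differentials are signed sums of pullbacks and Gysin maps.

\subsection{Weights zero and one}
We first extend the computations of \cite[\S\S6--7]{BPS} to open varieties.

\begin{proposition}\label{prop:low}
(i) $H^k_{\cdh}(X,\ZZ(0))$ is finitely generated, and $H^k_{\cdh}(X,\Q(0))\simeq W_0H^k(X,\Q)$.

\noindent (ii) If $W_1H^{k-1}(X,\Q)=W_1H^k(X,\Q)=0$, then $H^k_{\cdh}(X,\ZZ(1))$ is finitely generated, and $H^k_{\cdh}(X,\Q(1))$ is the space of Hodge classes in $\gr_2^WH^k(X,\Q)$.

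\noindent (iii) Suppose $X$ satisfies $D_0$ and $n\ge2$. Then $H^k_{\cdh}(X,\ZZ(0))$ is finite for $k\ge1$. For $k\ge3$, $H^k_{\cdh}(X,\ZZ(1))$ is finitely generated and $H^k_{\cdh}(X,\Q(1))\simeq\gr_2^WH^k(X,\Q)$. This space is zero for $k=n+1$.
\end{proposition}

\begin{proof}
Weight zero cohomology is computed by the complex $H^0(\overline X_\bullet,\ZZ)$, so (i) follows from \eqref{eq:weight}.

For (ii), let $\Lambda_p$ be the group of divisors supported on $\Sigma_p$. By localization, $\ZZ(1)(X_p)$ is naturally the cone of $\Lambda_p[-2]\to\ZZ(1)(\overline X_p)$. The natural maps $\ZZ(1)(\overline X_p)\to\NS(\overline X_p)[-2]$ thus give a triangle
\[
\mathsf{M}\to\ZZ(1)^{\cdh}(X)\to \mathsf{N}\xrightarrow{+1},\qquad \mathsf{N}=\mathrm{Tot}\big[\Lambda_\bullet\to\NS(\overline X_\bullet)\big],
\]
with $\NS(\overline X_p)$ in degree $p+2$. The terms of $\mathsf N$ are finitely generated. By the Lefschetz $(1,1)$ theorem, $\mathsf N_\Q$ is the complex of Hodge classes in \eqref{eq:weight} for $w=2$. Since polarizable Hodge structures are semisimple, $H^k(\mathsf N)_\Q$ is the space of Hodge classes in $\gr_2^WH^k(X,\Q)$.

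The complex $\mathsf M$ is built from the units and the groups $\Pic^0$ of the $\overline X_p$. So there is an exact sequence
\[
H^{k-1}\big(H^0(\overline X_\bullet,\ZZ)\otimes\C^*\big)\to H^k(\mathsf M)\to H^{k-2}\big(H^1(\overline X_\bullet,\ZZ)\otimes\mathbb{R}/\ZZ\big).
\]
If $W_1H^{k-1}(X,\Q)=0$, both ends are finite by \eqref{eq:weight} and the universal coefficient theorem. Thus $H^k(\mathsf M)$ and $H^{k+1}(\mathsf M)$ are finite under the hypothesis of (ii), which proves (ii). Part (iii) now follows from Proposition \ref{prop:hodge}(i).
\end{proof}

\subsection{The weight two group $H^{n+2}_{\cdh}(X,\ZZ(2))$}

\begin{proposition}\label{prop:two}
If $X$ satisfies $D_0$ and $n\ge3$, there is a homomorphism
\[
H^{n-2}(X,\cA)\to H^{n+2}_{\cdh}(X,\ZZ(2))
\]
with finite cokernel.
\end{proposition}

\begin{proof}
Take $j=2$ in \eqref{eq:descent}. All terms of total degree $>n+2$ vanish. In total degree $n+2$ only $(p,q)=(n,2)$, $(n-1,3)$ and $(n-2,4)$ occur. We treat the first two as in \cite[\S8]{BPS}.

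The group $E_2^{n,2}$ is a quotient of $H^n_{\cdh}(X,\ZZ(0))\otimes K_2(\C)$. This is zero, because the first factor is finite and the second is divisible.

For a smooth curve $C$, the group $H^3(C,\ZZ(2))=H^1(C,\mathcal{K}_2)$ is generated by copies of $\C^*$ at closed points. So the product $\Pic(C)\otimes\C^*\to H^3(C,\ZZ(2))$ is onto, and $E_2^{n-1,3}$ is a quotient of
\[
\coker\big(\Pic X_{n-2}\to\Pic X_{n-1}\big)\otimes\C^*.
\]
By \eqref{eq:descent} for $j=1$, the cokernel is a quotient of the finite group $H^{n+1}_{\cdh}(X,\ZZ(1))$. Hence $E_2^{n-1,3}=0$.

Let $S$ be the union of the two-dimensional components of $\overline X_{n-2}$, let $C$ be the normalization of $S\cap\Sigma_{n-2}$, and let $T=\overline X_{n-3}$. We have shown that $H^{n+2}_{\cdh}(X,\ZZ(2))$ is a quotient of
\[
E_2^{n-2,4}=\coker\big(\Phi\colon\CH^2(T)\oplus\CH_0(C)\to\CH_0(S)\big).
\]
Proposition \ref{prop:hodge}(i) gives $\gr_3^WH^{n+1}(X,\Q)=\gr_4^WH^{n+2}(X,\Q)=0$. By \eqref{eq:weight}, this says that
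\begin{equation}\label{eq:onto}
H^w(T,\Q)\oplus H^{w-2}(C,\Q)(-1)\to H^w(S,\Q)\quad\text{is onto for }w=3,4.
\end{equation}
Since $\dim T\le3$, rational Hodge classes on $T$ are algebraic. The case $w=4$ therefore shows that the image of $\CH_0(S)_{\hom}$ has finite index in $\coker\Phi$.

Next let $T_0$ be a component of $T$. Let $N\subset H^3(T_0,\Q)$ be spanned by the Gysin images of $H^1(R,\Q)$, for all morphisms $R\to T_0$ with $R$ smooth projective of dimension $\dim T_0-1$. We claim that $N$ and $H^3(T_0,\Q)$ have the same image in $H^3(S,\Q)$. If $\dim T_0\le2$ the two spaces are equal, by hard Lefschetz. If $\dim T_0=3$ and $\ell$ is an ample class, then $N$ is the orthogonal sum of $\ell\cdot H^1(T_0,\Q)$ and a Hodge substructure of the primitive cohomology. The Hodge--Riemann relations give $H^3(T_0,\Q)=N\oplus N^\perp$. By the projection formula, $N^\perp$ pulls back to zero on every smooth projective surface mapping to $T_0$. This proves the claim.

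Let $I\subset\CH_0(S)_{\hom}$ be the divisible group $\Phi\big(\CH^2(T)_{\mathrm{alg}}\oplus\CH_0(C)_{\hom}\big)$. Let $J$ be the product of $\Pic^0(C)$ and sufficiently many of the $\Pic^0(R)$. By the claim and \eqref{eq:onto}, the natural composition $J\to I\to\Alb(S)$ is a surjection of abelian varieties. It is then surjective on torsion points. By Roitman's theorem \cite{Ro}, $I$ contains all the torsion of $\CH_0(S)_{\hom}$.

It follows that $\CH_0(S)_{\hom}/I$ is torsion-free and divisible, and is generated by the Albanese kernel. It is therefore a quotient of $\coker(\cA(T)\to\cA(S))=H^{n-2}(X,\cA)$.
\end{proof}

\section{Zero-cycles on the strata of a dlt model}

This chapter proves the following result. Together with Proposition \ref{prop:two}, it implies Theorem \ref{thm:B}.

\begin{theorem}\label{thm:vanishing}
If $X$ is of lc type and of dimension $n\ge3$, with rational singularities, then $H^{n-2}(X,\cA)=0$.
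\end{theorem}

\subsection{Generators and relations}\label{scn:generators}
Let $(Y,E)$ be a dlt pair of dimension $n\ge3$ with $E$ reduced. An ordering of the components of $E$ gives incidence signs $[T:V]=\pm1$ for strata $V\subset T$ of codimension one. If $V\subset W$ has codimension two, there are exactly two strata $T,T'$ in between, and
\[
[W:T][T:V]+[W:T'][T':V]=0 .
\]

For a stratum $V$ of dimension $\ge2$, put
\[
B(V)=H^{\dim V-2}(V,\partial V;\cA).
\]
For a surface stratum $S$ we have $B(S)=\cA(S)$. For a stratum $T$ of dimension $t\ge3$, let $\partial^2T$ be the union of its strata of codimension $\ge2$. By (B1), the triple $(T,\partial T,\partial^2T)$ gives an exact sequence
\begin{equation}\label{eq:triple}
H^{t-3}(T,\partial^2T;\cA)\to\bigoplus_VB(V)\xrightarrow{\ (b_{T,V})\ }B(T)\to H^{t-2}(T,\partial^2T;\cA),
\end{equation}
where $V$ runs over the strata of codimension one in $T$. The $b_{T,V}$ are first differentials in the spectral sequence of the filtration by dimension of strata. Hence $b_{W,T}b_{T,V}+b_{W,T'}b_{T',V}=0$, and the rules
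\[
\delta_Y=\mathrm{id},\qquad \delta_V=[T:V]\,\delta_T\circ b_{T,V}
\]
define maps $\delta_V\colon B(V)\to B(Y)$ that do not depend on the choice of $T$.

\begin{lemma}\label{lem:generators}
(i) $B(Y)$ is generated by the images of the $\delta_S$, for $S$ a surface stratum.

\noindent (ii) For $a\in H^{t-3}(T,\partial^2T;\cA)$ we have $\sum_V[T:V]\,\delta_V(a|_V)=0$. If $t=3$, this applies to every $a\in\cA(T)$.

\noindent (iii) Suppose $E$ is the exceptional divisor of a projective birational morphism $g\colon Y\to X$ with $X$ normal. If $B(Y)=0$, then $H^{n-2}(X,\cA)=0$.
\end{lemma}

\begin{proof}
By (B2) and Lemma \ref{lem:klt}, the last term of \eqref{eq:triple} is $H^{t-2}(T,\cA)=0$, and for $t=3$ the first term is $\cA(T)$. This gives (i) and (ii).

For (iii), let $P\supset E$ be the exceptional locus. Both $P\setminus E$ and $g(P)$ have dimension $\le n-2$. By (B1) and (B2), the group $H^{n-2}(Y,P;\cA)=H^{n-2}(X,g(P);\cA)$ injects into $B(Y)$ and surjects onto $H^{n-2}(X,\cA)$.
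\end{proof}

\subsection{Monodromy of sources}\label{scn:monodromy}
Let $(X,\Delta)$ be lc with $\Delta$ reduced, and let $g\colon(Y,E)\to(X,\Delta)$ be a dlt crepant model. Fix an lc center $Z$ whose sources have dimension $d$. For a birational sheaf $\cG$, put
\[
C_Z(\cG)=\coker\Big(\bigoplus_T\cG(T)\to\bigoplus_V\cG(V)\Big),\qquad a\mapsto\big([T:V]\,a|_V\big)_{V\subset T}.
\]
Here $T$ and $V$ run over the strata with image $Z$ of dimensions $d+1$ and $d$. The restrictions make sense because $T$ is smooth at the generic point of $V$.

Since $\cG(V_0\times\PP^1)=\cG(V_0)$, a link $T$ with birational map $\lambda\colon V_0\dashrightarrow V_1$ gives the following relation in $C_Z(\cG)$:
\begin{equation}\label{eq:linkrel}
a\equiv\epsilon\lambda^*a\quad\text{for }a\in\cG(V_1),\qquad\text{where }\epsilon=-[T:V_0][T:V_1].
\end{equation}
The same holds for a chain of links, with $\lambda$ the composite map and $\epsilon$ the product of the signs. By Theorem \ref{thm:link}, $\cG(V)\to C_Z(\cG)$ is onto for each source $V$.

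\emph{Assume for the rest of this subsection that $K_X+\Delta$ has Cartier index $k\ge2$ at the generic point of $Z$.} Shrink $X$ around that point so that $k(K_X+\Delta)\sim0$, and let $X'\to X$ be the index one cover, with group $\mu_k$ \cite[\S5.2]{KM}. Because $k$ is the exact index, there is a single subvariety $Z'$ over $Z$, it maps birationally to $Z$, and $\mu_k$ fixes it pointwise.

Let $\pi\colon Y'\to Y$ be the normalization of $Y$ in $\C(X')$, and let $E'=\pi^{-1}(E)$. Then $\pi$ is the cyclic cover attached to the torsion Weil divisor $K_Y+E$, so it is \'etale over the smooth locus of $Y$. Hence $(Y',E')$ is dlt, and its strata are the components of the preimages of the strata of $Y$. We give them the incidence signs of their images.

The sheaf $\omega_{Y'}(E')$ has a generator $\Omega$ with $\gamma^*\Omega=\chi(\gamma)\Omega$, for a faithful character $\chi$ of $\mu_k$. Since residues anticommute, the rules $\Omega_{Y'}=\Omega$ and $\Omega_V=[T:V]\Res_V\Omega_T$ define a generator $\Omega_V$ of $\omega_V(\partial V)$ for each stratum $V$ of $Y'$.

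\begin{lemma}\label{lem:monodromy}
Let $V\subset Y'$ be a source of $Z'$, and let $1\ne\gamma\in\mu_k$. Choose a chain of links from $V$ to $\gamma V$, with map $\lambda$ and sign $\epsilon$, and put $\phi=\gamma^{-1}\circ\lambda$. Then $\phi$ is a birational automorphism of $V$ over $Z$, and $\phi^*\Omega_V=\zeta\Omega_V$ for a constant $\zeta\ne\epsilon$. Moreover $C_Z(\cG)$ is a quotient of $\cG(V)/(1-\epsilon\phi^*)\cG(V)$.
\end{lemma}

\begin{proof}
Consider a single link $T$ between $V_0$ and $V_1$. The divisors over $T$ along which $\Omega_T$ has a pole are the lc places of $(T,\partial T)$. So on the generic fiber of $V_0\times\PP^1\to V_0$ the only poles are $0$ and $\infty$. The residue theorem gives $\Omega_{V_0}=\epsilon\lambda^*\Omega_{V_1}$, with the same sign as in \eqref{eq:linkrel}. For the whole chain we get $\Omega_V=\epsilon\lambda^*\Omega_{\gamma V}$. Since $\gamma^*\Omega_{\gamma V}=\chi(\gamma)\Omega_V$, we find $\zeta=\epsilon\chi(\gamma)^{-1}\ne\epsilon$.

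By (B3), $C_Z(\cG)$ is the space of $\mu_k$-invariants of $C_{Z'}(\cG)$, which is isomorphic to the space of coinvariants. The group $\cG(V)$ surjects onto the coinvariants, and there $a\equiv(\gamma^{-1})^*a\equiv\epsilon\phi^*a$.
\end{proof}

We also use base change. For a finite Galois extension $L/\C(Z)$, there is an \'etale morphism $\widetilde X\to X$ with exactly one point over the generic point of $Z$, having residue field $L$. Let $\widetilde Z$ be its closure. The strata of $Y\times_X\widetilde X$ with image $\widetilde Z$ correspond to the components of the base changes $W_L$ of the generic fibers of the strata $W$ with image $Z$. By (B3),
\[
C_Z(\cG)=C_{\widetilde Z}(\cG)^{\mathrm{Gal}(L/\C(Z))}.
\]
The index $k$ and the construction of $Y'$ are compatible with this base change.

\begin{proposition}\label{prop:kill}
(i) If $d=\dim Z$, then $C_Z(\cG)=0$ for every $\cG$.

\noindent (ii) If $d=2$ and $\dim Z=1$, then $C_Z(\cA)=0$.

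\noindent (iii) Let $d=2$ and $\dim Z=0$. Suppose some $\gamma\ne1$ in $\mu_k$ preserves a stratum $W\subset Y'$ with image $Z'$ and $H^2(W,\cO_W)\ne0$. Then $C_Z(\cA)=0$.
\end{proposition}

\begin{proof}
For (i) and (ii), make a base change so that the sources $V\subset Y'$ have geometrically irreducible generic fiber over $Z$, and apply Lemma \ref{lem:monodromy}. In case (i) the map $V\to Z$ is birational. So $\phi$ is the identity and $\epsilon=-1$, which gives the result. In case (ii), $\partial V$ does not dominate $Z$. The generic fiber thus has genus one and $\Omega_V$ has no pole on it, so Lemma \ref{lem:bloch}(i) applies.

In case (iii), choose a source $S\subset W$. It is a projective klt surface with $K_S\sim0$, so its minimal resolution is a K3 or abelian surface. By Theorem \ref{thm:link} for $(W,\partial W)$, there is a chain of links from $S$ to $\gamma S$ \emph{inside $W$}. By Lemmas \ref{lem:monodromy} and \ref{lem:bloch}(ii), it suffices to show that the resulting $\phi$ has finite order.

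Let $\widetilde W\to W$ be a resolution which is an isomorphism over the smooth locus, hence over the generic points of all strata. Let $\rho\colon\widetilde W\dashrightarrow R$ be the maximal rationally connected fibration. It restricts to a proper morphism $W^0\to R^0$ of dense open sets, and $R$ is not uniruled \cite{GHS}. As $\widetilde W$ carries a nonzero $2$-form, $\dim R\ge2$.

We claim that every stratum $V\subset W$ has its generic point in $W^0$ and dominates $R$; compare \cite[Proposition 19]{KX}. Suppose this holds for $V$, and let $V_1$ be a component of $\partial V$. On a small $\Q$-factorialization of $V$, run an MMP for $K_V+\partial V-V_1\sim-V_1$. It ends with a Mori fiber space \cite{BCHM}. Every step is $V_1$-positive, so $V_1$ is not contracted and dominates the base. The general fiber is rationally connected and $R$ is not uniruled, so $V\dashrightarrow R$ factors through the base. Thus $V_1$ dominates $R$. Its generic point lies in $W^0$, by the valuative criterion of properness for $W^0\to R^0$ applied to $\cO_{V,V_1}$. The claim follows by descending induction.

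In particular $\rho|_S$ is generically finite. For each link $T\subset W$, the dominant map $\rho|_T$ contracts the ruling. Hence $\rho|_{\gamma S}\circ\lambda=\rho|_S$. If $\gamma_R$ is the birational automorphism of $R$ induced by $\gamma$, we obtain $\rho|_S\circ\phi=\gamma_R^{-1}\circ\rho|_S$. So $\phi^k$ lies in the finite group $\mathrm{Aut}(\C(S)/\C(R))$.
\end{proof}

\subsection{Zero-dimensional centers}\label{scn:points}
Now let $(X,0)$ be lc of dimension $n\ge3$, with rational singularities. Rational Gorenstein singularities are canonical \cite[Corollary 5.24]{KM}. Therefore
\begin{equation}\label{eq:noncartier}
K_X\text{ is not Cartier at the generic point of any lc center of }X.
\end{equation}
Applying Lemma \ref{lem:extract}(i) to each zero-dimensional lc center gives a crepant model $p\colon(X_1,\Delta_1)\to X$ with $\Delta_1$ $\Q$-Cartier. By (M2), $X_1$ has rational singularities. Let $h\colon(Y,E)\to(X_1,\Delta_1)$ be as in Lemma \ref{lem:extract}(ii), and put $g=p\circ h$.

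\begin{proposition}\label{prop:point}
Let $x\in X$ be a zero-dimensional lc center whose sources are surfaces. Then $\delta_S=0$ for every source $S\subset Y$ of $x$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:generators}(ii), the sum of these maps $\delta_S$ factors through $C_x(\cA)$. Each $\cA(S)$ surjects onto that group, so it suffices to treat one source. Form the cover $\pi\colon Y'\to Y$ of \S\ref{scn:monodromy} over a neighborhood of $x$. Put
\[
P=p^{-1}(x),\qquad E_x=g^{-1}(x),\qquad G=E-E_x,\qquad N=P\cap h(G).
\]
Here $P$ is a $\Q$-Cartier divisor and $E_x=\Supp h^*P$. Let $E_x'$ and $G'$ be the preimages of $E_x$ and $G$ in $Y'$. By Proposition \ref{prop:kill}(iii), we may assume that
\begin{equation}\label{eq:free}
\mu_k\text{ acts freely on the set of strata }W\subset E'_x\text{ with }H^2(W,\cO_W)\ne0.
\end{equation}

We begin with a general remark. Let $U$ be either $E'_x\setminus G'$, or $V^\circ$ for a stratum $V\subset E'_x$, and let $u=\dim U$. The extension by zero of $\C_U$ has a Mayer--Vietoris resolution by the constant sheaves on the strata contained in $\overline U$. (In the first case, take the kernel of the map from the resolution of $\C_{E'}$ to that of $\C_{G'}$.) This gives a spectral sequence
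\begin{equation}\label{eq:MV}
E_1^{a,b}=\bigoplus_{W\subset\overline U,\ \dim W=u-a}H^b(W,\cO_W)\ \Rightarrow\ \sH_c^{a+b}(U),
\end{equation}
whose row $b$ has weight $b$. If $a+b=u$, then $H^b(W,\cO_W)$ is dual to $H^0(W,\cO_W(-\partial W))$. This vanishes unless $W$ is a minimal stratum, hence a surface. Thus
\begin{equation}\label{eq:topweight}
\sH^u_c(U)\text{ has weight }2.
\end{equation}

\smallskip
\noindent\emph{Step 1: $e(E_x\setminus G)=(-1)^{n-1}$.}
By (M1) and \eqref{eq:DB}, $\sH^i_c(E_x'\setminus G')=H^i(E_x',\cI)$ with $\cI=\cO_{Y'}(-G')/\cO_{Y'}(-E')$. Multiplication by $\Omega$ identifies $\cI$ with $\omega_{Y'}(E'_x)/\omega_{Y'}$. Since $\pi$ is \'etale in codimension one, the $\chi^{-1}$-eigensheaf of $\pi_*\cI$ is
\[
\omega_Y(E_x)/\omega_Y=\omega_{E_x}.
\]
The scheme $E_x$ is connected and Cohen--Macaulay \cite[Corollary 5.25]{KM}. By Proposition \ref{prop:hodge}(iii), $H^i(E_x,\cO_{E_x})=0$ for $i>0$. Serre duality shows that the $\chi^{-1}$-eigenspace of $\sH^*_c(E'_x\setminus G')$ is a line, placed in degree $n-1$. It has weight $2$ by \eqref{eq:topweight}.

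So $\chi^{-1}$ has multiplicity $(-1)^{n-1}$ in the virtual representation $\sum_i(-1)^i\sH^i_c(E_x'\setminus G')_2$. By \eqref{eq:MV} this virtual representation equals $\sum_a(-1)^aE_1^{a,2}$. By \eqref{eq:free} it is a multiple of the regular representation. The trivial character therefore has the same multiplicity as $\chi^{-1}$, and its multiplicity is $e(E_x\setminus G)$.

\smallskip
\noindent\emph{Step 2: $e(N)\ne0$.}
For small rational $\varepsilon>0$, the pairs $(Y,0)$ and $(Y,E_x-\varepsilon h^*P)$ are klt, and
\[
-E\sim_{\Q,h}K_Y,\qquad -G\sim_{\Q,h}K_Y+E_x-\varepsilon h^*P.
\]
Kawamata--Viehweg vanishing gives $Rh_*\cO_Y(-E)=\cI_{h(G)\cup P}$ and $Rh_*\cO_Y(-G)=\cI_{h(G)}$. Hence $Rh_*$ takes the ideal of $E_x\cap G$ in $E_x$ to the ideal of $N$ in $P$. By (M1) and \eqref{eq:DB}, the morphism of mixed Hodge structures $H^i(P,N)\to H^i(E_x,E_x\cap G)$ is an isomorphism on $\gr^0_F$. Thus $e(P)-e(N)=(-1)^{n-1}$. Finally $e(P)=0$, by Proposition \ref{prop:hodge}(iii) applied to $p$.

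The set $N$ is a union of lc centers of $(X_1,\Delta_1)$, so it is the disjoint union of the corresponding sets $Z^\circ$. Fix an lc center $Z\subset N$ with $e(Z^\circ)\ne0$. Let $d$ be the dimension of its sources with respect to $h$. They lie in $E_x$, so $d\ge2$. By the choice of $h$, for each stratum $W$ with $h(W)=Z$, the set $W\cap h^{-1}(\partial Z)$ is the union of the strata of $W$ that do not dominate $Z$.

\smallskip
\noindent\emph{Step 3: $d=\dim Z$.}
Let $V\subset Y'$ be a stratum lying over a source of $Z$. Then $V^\circ\to Z^\circ$ is proper and surjective. Choose $i$ and $0\ne\alpha\in\sH^i_c(Z^\circ)_2$. By (M1) and Proposition \ref{prop:hodge}(ii), its pullback to
\[
\sH^i_c(V^\circ)=H^i(V,\cO_V(-\partial V))\simeq H^i(V,\omega_V)
\]
is nonzero. By Serre duality, this pullback has nonzero product with some class in $H^{d-i}(V,\cO_V)$. The product lies in $\sH^d_c(V^\circ)$ and has weight $2+d-i$. By \eqref{eq:topweight} we get $i=d$. Thus $\sH^d_c(Z^\circ)=H^d(Z,\cI_{\partial Z})\ne0$, which forces $\dim Z=d$.

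\smallskip
\noindent\emph{Step 4: $\delta_V=0$ for every source $V\subset Y$ of $Z$.}
We have $Z\subset h(G_0)$ for some component $G_0$ of $G$. The lc center $g(G_0)$ contains $x$ and has positive dimension, so $p$ is an isomorphism over its generic point. By \eqref{eq:noncartier}, $K_{X_1}+\Delta_1$ is not Cartier at any point of $h(G_0)$. Hence \S\ref{scn:monodromy} applies to $h$ and $Z$.

For a stratum $W\subset Y$ with $h(W)=Z$, let $W\to\widehat W\to Z$ be the Stein factorization. Put
\[
M(W)=H^{d-2}(\widehat W,\partial\widehat W;\cA),
\]
where $\partial\widehat W$ is the preimage of $\partial Z$. Let $V$ and $T$ run over such strata of dimensions $d$ and $d+1$. The morphism $V\to\widehat V$ is birational, so the pullback $M(V)\to B(V)$ is onto. Indeed, by (B1) and (B2), both groups are quotients of the cohomology relative to the complement of a small common open set.

A class in $M(T)$ pulls back to a class in $H^{d-2}(T,\partial^2T;\cA)$. This restricts to zero on the components of $\partial T$ that do not dominate $Z$. By Lemma \ref{lem:generators}(ii), the composition
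\[
\bigoplus_TM(T)\xrightarrow{\ \theta\ }\bigoplus_VM(V)\twoheadrightarrow\bigoplus_VB(V)\xrightarrow{\ \sum\delta_V\ }B(Y)
\]
is zero, where $\theta$ is the signed sum of the pullbacks along $\widehat V\to\widehat T$. It remains to show that $\theta$ is onto.

Choose a finite Galois extension $L/\C(Z)$, with group $\Gamma$, into which all the fields $\C(\widehat W)$ embed. Let $M_L$ be defined like $M(W)$, using the normalization of $Z$ in $L$ in place of $\widehat W$. By (B3) we have, naturally in $W$,
\[
M(W)=\big(\Q^{\pi_0(W_L)}\otimes M_L\big)^\Gamma .
\]
Thus $\coker\theta=(C_{\widetilde Z}(\Q)\otimes M_L)^\Gamma$, where $\widetilde Z$ is the base change of $Z$ to $L$. This is zero by Step 3 and Proposition \ref{prop:kill}(i).

\smallskip
To conclude, a source $V$ of $Z$ lies in $E_x$, so it contains a source $S$ of $x$. The map $\delta_S$ factors through $\delta_V$, and is therefore zero.
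\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}
By Lemma \ref{lem:small} and \eqref{eq:blowup}, we may assume that $(X,0)$ is lc. Let $g\colon(Y,E)\to X$ be as in \S\ref{scn:points}. By Lemma \ref{lem:generators}, it suffices to show that $\delta_S=0$ for every surface stratum $S$. We use induction on the dimension of $Z=g(S)$.

Suppose $S$ is not a source of $Z$. Then a component of $\partial S$ dominates $Z$, while $K_S+\Delta_S$ is trivial over $Z$. So $S$ is uniruled and $\cA(S)=0$.

Suppose $S$ is a source. If $Z$ is a point, apply Proposition \ref{prop:point}. Otherwise, by Lemma \ref{lem:generators}(ii) and the induction hypothesis, $\delta_S$ factors through $C_Z(\cA)$. This group is zero by \eqref{eq:noncartier} and parts (i) and (ii) of Proposition \ref{prop:kill}. \qed

\section{Results on $KH$ and $K$-groups}

\subsection{Comparing $K$ and $KH$}
For isolated singularities the next statement is due to Shen \cite{Sh}. The general case is announced in \cite[\S3]{BPS}; we include a proof.

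\begin{proposition}\label{prop:regular}
If $X$ is normal and Du Bois of dimension $n\ge2$, then $K_{-i}(X)\simeq KH_{-i}(X)$ for $i\ge n-2$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:support}
\dim\Supp\cH^b\DB^q_X\le n-2-b\qquad\text{for all }q\text{ and all }b>0,
\end{equation}
where a negative bound means that the sheaf vanishes. Suppose $b\ge n-1$. By the Du Bois property and Steenbrink's vanishing for $q+b>n$, only $\cH^{n-1}\DB_X^1$ can be nonzero. In the spectral sequence $\cH^b\DB_X^{q,\mathrm{an}}\Rightarrow\cH^{q+b}(\C_X)$, all differentials into or out of this term vanish, for the same two reasons. So it is zero as well (compare \cite[Proposition C]{PSV}).

For $b\le n-2$, use induction on $n$. A general hyperplane section $H$ is normal and Du Bois, and there is a triangle $\DB_H^{q-1}(-H)\to\DB^q_X|_H\to\DB^q_H\xrightarrow{+1}$ \cite[\S3]{SVV}. This proves \eqref{eq:support}.

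Let $\mathcal{C}_q$ be the cone of the map from $L\Omega^q_{X/\Q}$ to its cdh sheafification $\DB^q_{X/\Q}$. Its cohomology sheaves are quasi-coherent and supported on $X_{\mathrm{sing}}$, which has dimension $\le n-2$. In positive degrees they are those of $\DB^q_{X/\Q}$, which is filtered with graded pieces $\DB_X^{r}\otimes_\C\Omega^{q-r}_{\C/\Q}$. By \eqref{eq:support}, $\mathbb{H}^t(X,\mathcal{C}_q)=0$ for $t\ge n-1$. Moreover $\mathcal{C}_0=0$.

Let $\mathcal{F}_{HH}$ and $\mathcal{F}_{HC}$ be the fibers of the maps from Hochschild and cyclic homology over $\Q$ to their cdh sheafifications. We have $\mathcal{F}_{HH}=\bigoplus_q\mathcal{C}_q[q-1]$, so $\mathbb{H}^t(X,\mathcal{F}_{HH})=0$ for $t\ge n-1$. The same holds for $\mathcal{F}_{HC}$, which has an exhaustive filtration with graded pieces $\mathcal{F}_{HH}[2r]$, $r\ge0$. Now use the exact sequence of \cite[Theorem 1.6]{CHW}:
\[
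\mathbb{H}^{i+1}(X,\mathcal{F}_{HC})\to K_{-i}(X)\to KH_{-i}(X)\to\mathbb{H}^{i+2}(X,\mathcal{F}_{HC}).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:C}}
Let $X$ have rational singularities. It is then Du Bois, so by Proposition \ref{prop:regular} we may work with $KH$. We use the spectral sequence
\[
E_2^{p,q}=H^{p-q}_{\cdh}(X,\ZZ(-q))\Rightarrow KH_{-p-q}(X),
\]
which degenerates rationally; see \cite[\S4]{BPS}. The groups contributing to $KH_{-i}(X)$ are $H^{i+2j}_{\cdh}(X,\ZZ(j))$ for $0\le j\le n-i$. For $i=n$ and $i=n-1$ they are finite by Proposition \ref{prop:low}(iii). This proves Theorem \ref{thm:C}(i).

Let $i=n-2\ge1$. The term with $j=0$ is finite. The term with $j=1$ is finitely generated, and rationally it is $\gr^W_2H^n(X,\Q)$. The term with $j=2$ surjects onto the last step of the filtration. By Proposition \ref{prop:two} we obtain an exact sequence
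\begin{equation}\label{eq:final}
H^{n-2}(X,\cA)\to K_{-n+2}(X)\to Q\to0,
\end{equation}
with $Q$ finitely generated and $Q_\Q\simeq\gr_2^WH^n(X,\Q)$. The image of the first map is divisible, hence a direct summand. This proves Theorem \ref{thm:C}(ii).

If $X$ is of lc type, the first group in \eqref{eq:final} is zero by Theorem \ref{thm:vanishing}. Under $D_1$ we have $\gr_2^WH^n(X,\Q)=0$ by Proposition \ref{prop:hodge}(i). This proves Theorem \ref{thm:A}.

Finally let $n=3$, and let $f\colon Y\to X$ be a log resolution. By \eqref{eq:final} and Lemma \ref{lem:generators}, Theorem \ref{thm:C}(iii) follows if $\cA(S)=0$ for each exceptional prime divisor $S$. Recall that $\sH^i_c(U)=0$ for $i>\dim U$.

If $f(S)=\{x\}$, then $\sH^2(f^{-1}(x))\to H^2(S,\cO_S)$ is therefore onto. By Proposition \ref{prop:hodge}(iii) we get $p_g(S)=0$, and Bloch's conjecture gives $\cA(S)=0$. If $f(S)$ is a curve and $x\in f(S)$ is general, then in the same way $\sH^1(f^{-1}(x))=0$ surjects onto $H^1(S_x,\cO_{S_x})$. So $S$ is ruled, and again $\cA(S)=0$. \qed

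\subsection{The role of the hypotheses}

\begin{example}\label{ex:cusp}
Theorem \ref{thm:A} fails for lc singularities that are not rational. Let $X_0$ be a surface whose only singularity is a cusp, let $S$ be a K3 surface, and put $X=X_0\times S$. The cusp is resolved by a cycle of smooth rational curves $C_i$ meeting at points $P_j$. Descent and the projective bundle formula give
\[
KH_{-2}(X)=\coker\Big(\bigoplus_iK_0(C_i\times S)\to\bigoplus_jK_0(P_j\times S)\Big)\simeq K_0(S).
\]
By Proposition \ref{prop:regular} this is $K_{-2}(X)$. It has infinite rank, by Mumford's theorem on zero-cycles.
\end{example}

\begin{remark}\label{rmk:left}
Let $X$ have arbitrary rational singularities, with $n\ge4$. By \eqref{eq:final}, the conclusion of Theorem \ref{thm:A} holds as soon as $\cA(\overline X_{n-3})\to\cA(\overline X_{n-2})$ is onto. The corresponding map on holomorphic $2$-forms is onto, since its cokernel is the $(2,0)$ part of $\gr_2^WH^n(X,\Q)$. The missing implication, from forms to cycles, is a case of the generalized Bloch conjecture. We do not know how to deduce it from the case of surfaces with $p_g=0$.
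\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[AH]{AH} V. Alexeev and C. Hacon, \emph{Non-rational centers of log canonical singularities}, J. Algebra 369 (2012).

\bibitem[Am]{Am} F. Ambro, \emph{Basic properties of log canonical centers}, arXiv:math/0611205.

\bibitem[Bi]{Bi} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BKL]{BKL} S. Bloch, A. Kas and D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976).

\bibitem[Bu1]{Bu1} A. Burke, \emph{The dual complex and RC-invariant functors}, arXiv:2610.30608.

\bibitem[Bu2]{Bu2} A. Burke, \emph{Zero-cycles and holomorphic forms in families}, arXiv:2611.34774.

\bibitem[BPS]{BPS} A. Burke, M. Popa and W. Shen, \emph{Negative $K$-theory and Hodge theory}, arXiv:2607.12672, version of July 2026.

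\bibitem[CL]{CL} Z. Chen and Z. Li, \emph{Bloch's conjecture for (anti-)symplectic automorphisms of K3 surfaces}, arXiv:2610.39368.

\bibitem[CHW]{CHW} G. Corti\~nas, C. Haesemeyer and C. Weibel, \emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. 21 (2008).

\bibitem[dFKX]{dFKX} T. de Fernex, J. Koll\'ar and C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[FG]{FG} O. Fujino and Y. Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012).

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GNPP]{GNPP} F. Guill\'en, V. Navarro Aznar, P. Pascual Gainza and F. Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

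\bibitem[HX]{HX} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Symplectic automorphisms of K3 surfaces of arbitrary order}, Math. Res. Lett. 19 (2012).

\bibitem[KMP]{KMP} B. Kahn, J. Murre and C. Pedrini, \emph{On the transcendental part of the motive of a surface}, in Algebraic cycles and motives, vol.~2, Cambridge Univ. Press, 2007.

\bibitem[KS]{KS} B. Kahn and R. Sujatha, \emph{Birational motives, II: triangulated birational motives}, Int. Math. Res. Not. (2017).

\bibitem[Ki]{Ki} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Sources of log canonical centers}, arXiv:1107.2863.

\bibitem[KK]{KK} J. Koll\'ar and S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010).

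\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KX]{KX} J. Koll\'ar and C. Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. 205 (2016).

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monographs 2, 2006.

\bibitem[OAI]{OAI} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, September 2026, github.com/openai/math.

\bibitem[Pa]{Pa} S. G. Park, \emph{Du Bois complex and extension of forms beyond rational singularities}, arXiv:2311.15159.

\bibitem[PP]{PP} S. G. Park and M. Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, preprint.

\bibitem[PSV]{PSV} M. Popa, W. Shen and A. D. Vo, \emph{Injectivity and vanishing for the Du Bois complexes of isolated singularities}, preprint.

\bibitem[Ro]{Ro} A. Roitman, \emph{The torsion of the group of $0$-cycles modulo rational equivalence}, Ann. of Math. 111 (1980).

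\bibitem[Sh]{Sh} W. Shen, \emph{On higher Du Bois singularities and $K$-regularity}, preprint.

\bibitem[SVV]{SVV} W. Shen, S. Venkatesh and A. D. Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, preprint.

\bibitem[Vo]{Vo} C. Voisin, \emph{Symplectic involutions of K3 surfaces act trivially on $CH_0$}, Doc. Math. 17 (2012).

\end{thebibliography}

\end{document}
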